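\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{alg}{Algorithm}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\rrp}{\rr_{\geq}}
\newcommand{\rrpp}{\rr_{>}}
\newcommand{\kk}{\kappa}
\newcommand{\vv}[1]{\boldsymbol{#1}}
\newcommand{\xx}{\vv x}
\newcommand{\yy}{\vv y}
\newcommand{\ww}{\vv w}
\newcommand{\cc}{\vv c}
\newcommand{\W}{\mathbf{W}}
\newcommand{\WRz}{WR\textsubscript{0}}
\newcommand{\df}[1]{\textbf{\emph{#1}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rank}{rank}

\title{A short correctness proof for the algorithm that finds\\
weakly reversible deficiency zero realizations}
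\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polynomial dynamical system generated by a weakly reversible network of
deficiency zero (a \WRz\ network) has exactly one positive steady state in each
invariant polyhedron, and this steady state is locally asymptotically stable.
Craciun, Jin and Yu gave an algorithm that returns the unique \WRz\ realization
of a given system, or reports that there is none. We give a short proof of
their theorem from elementary linear algebra. It rests on one dimension count
and one sum whose terms all have the same sign. No Kirchhoff matrix and no
earlier theorem on reaction networks is used, and uniqueness is proved along
the way.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Collecting like monomials puts any \emph{polynomial dynamical system} in the form
\begin{equation}\label{eq:poly}
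    \frac{d\xx}{dt} = \sum_{i=1}^m \xx^{\yy_i}\,\ww_i ,
\end{equation}
where the exponents $\yy_1,\dots,\yy_m \in \mathbb{Z}_{\geq}^n$ are distinct and
the coefficient vectors $\ww_1,\dots,\ww_m \in \rr^n$ are non-zero. Such
equations model concentrations and populations, and little can be said about
their solutions without further structure.

One source of structure is a network that generates \eqref{eq:poly} under
mass-action kinetics. Many networks can generate the same
equations~\cite{CP}, so we may look for one that is especially informative. If
it is weakly reversible and has deficiency zero (\WRz), then each invariant
polyhedron contains exactly one positive steady state, which is locally
asymptotically stable there~\cite{Feinberg,Horn,HJ}.

Lipt\'ak, Szederk\'enyi and Hangos~\cite{LSH} approached the search for such
networks by linear programming. Craciun, Jin and Yu proved that a \WRz\
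realization is unique when it exists~\cite{CJYunique}, and then gave a direct
algorithm for finding it~\cite{CJY}. The correctness of that algorithm is the
main theorem of their paper~\cite[Theorem 3.7]{CJY}. Their proof, the only one
we know of, has five lemmas. It draws on the Feinberg--Horn description of the
kernel of a Kirchhoff matrix and an associated dimension formula~\cite{FH}, on
a geometric characterization of deficiency zero~\cite{CJSTTY}, and on results
of~\cite{CJYunique}. The later work~\cite{BCDP} builds on the algorithm and
quotes these ingredients, while~\cite{CDJ1,CDJ2} treat other classes of weakly
reversible realizations, again with the help of~\cite{FH}.

Here we prove the same theorem, for the same algorithm, without any of these
results. The main observation is that \emph{if no edge leaves a set of $k$
vertices, then their $k$ net direction vectors lie in a space of dimension less
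than $k$, and so are linearly dependent}. It serves in both directions. Applied
to the vertices reachable from a given vertex, it shows at once that the output
of the algorithm is weakly reversible and has the expected components. Applied
to a component of a \WRz\ network, it produces the kernel vector that the
algorithm looks for, and a sign argument shows that this vector can be taken
positive on the component.

Several ingredients are borrowed. The statement of Lemma~\ref{lem:necessary}
is essentially \cite[Lemma 3.1]{CJY}. The shift by a positive vector in
Lemma~\ref{lem:cone} and the closing rank count in Lemma~\ref{lem:sufficient}
come from the proof of \cite[Lemma 3.4]{CJY}, and \cite[Remark 3.8]{CJY} already
notes that uniqueness can be deduced from the algorithm. Lemma~\ref{lem:roots}
is classical and underlies the Deficiency Zero Theorem~\cite{Feinberg,Horn}.
Our sign argument is a form of the familiar balance of flux across a cut in a
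Markov chain; a related extremal argument appears in~\cite{CDJ1}. Our
contribution is the way these combine with the dimension count, which removes
the need for the theory of Kirchhoff matrices.

Section~\ref{sec:bg} fixes the terminology. Section~\ref{sec:alg} recalls the
algorithm, and Section~\ref{sec:proof} proves that it is correct.

\section{Background}
\label{sec:bg}

We write $\rrp$ and $\rrpp$ for the non-negative and the positive reals,
$[m] = \{1,\dots,m\}$, $\xx^{\yy} = x_1^{y_1}\cdots x_n^{y_n}$, and
$\supp(\vv v) = \{i : v_i \neq 0\}$. The definitions below follow~\cite{CJY}.

\subsection{Embedded graphs and realizations}

\begin{defn}
A \df{weighted E-graph} $G = (V,E,\vv\kk)$ is a directed graph without loops or
isolated vertices, whose vertices are distinct points
$\yy_1,\dots,\yy_m \in \rrp^n$ and whose edges $(i,j) \in E$ carry weights
$\kk_{ij} > 0$. We identify each vertex with its index. The \df{net direction
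vector} of vertex $i$ is
\[
    \ww_i = \sum_{j \,:\, (i,j) \in E} \kk_{ij}\,(\yy_j - \yy_i),
\]
and $\W_G$ is the matrix with columns $\ww_1,\dots,\ww_m$. We call $G$ a
\df{realization} of the system $\dot{\xx} = \sum_i \xx^{\yy_i}\ww_i$ on
$\rrpp^n$.
\end{defn}

The matrix $\W_G$ has a column for every vertex, even if that column is zero.
Distinct monomials are linearly independent functions on $\rrpp^n$. Hence a
weighted E-graph realizes a given system \eqref{eq:poly} exactly when its
vertices with non-zero net direction vector are the exponents in
\eqref{eq:poly}, and their net direction vectors are the corresponding
coefficients.

\subsection{Weak reversibility and deficiency}

\begin{defn}
Let $G$ have $m$ vertices and $\ell$ connected components, and let $S$ be the
span of the vectors $\yy_j - \yy_i$ with $(i,j) \in E$. The \df{deficiency} of
$G$ is $\delta = m - \ell - \dim S$. The graph is \df{weakly reversible} if
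each component is strongly connected, and it is \df{\WRz} if in addition
$\delta = 0$.
\end{defn}

\begin{lem}\label{lem:roots}
The deficiency is non-negative. If $\delta = 0$, then
\begin{enumerate}
\item[(i)] the vertices of each component are affinely independent;
\item[(ii)] for every $\vv h \in \rr^m$ there is a linear map
$\varphi \colon S \to \rr$ with $\varphi(\yy_j - \yy_i) = h_j - h_i$ for all
$(i,j) \in E$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a root in each component, and let $r(i)$ be the root of the component
containing $i$. The $m - \ell$ vectors $\yy_i - \yy_{r(i)}$ with $i \neq r(i)$
lie in $S$, being signed sums of edge vectors along paths. They span $S$,
because $\yy_j - \yy_i = (\yy_j - \yy_{r(j)}) - (\yy_i - \yy_{r(i)})$ for every
edge. So $\delta \geq 0$, and if $\delta = 0$ they form a basis of $S$. This
gives (i). For (ii), define $\varphi$ on this basis by
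$\varphi(\yy_i - \yy_{r(i)}) = h_i - h_{r(i)}$.
\end{proof}

\section{Main results}
\label{sec:main}

\subsection{The algorithm}
\label{sec:alg}

A polyhedral cone contained in $\rrp^m$ has a minimal set of generators,
consisting of one non-zero vector on each extreme ray. The first step below is
therefore well defined.

\begin{alg}[Craciun, Jin and Yu~\cite{CJY}]\label{alg:main}
The input is the list of exponents $\yy_1,\dots,\yy_m$ and the matrix
$\W = (\ww_1,\dots,\ww_m)$ of a system \eqref{eq:poly}. To \emph{reject} is to
stop and report that no \WRz\ realization exists.
\begin{enumerate}
\item Compute minimal generators $\cc_1,\dots,\cc_\ell$ of the cone
$\ker\W \cap \rrp^m$, and put $V_p = \supp(\cc_p)$. Reject unless
$V_1,\dots,V_\ell$ partition $[m]$.
\item Reject unless $\{\yy_i : i \in V_p\}$ is affinely independent for every
$p$.
\item Reject unless, for every $p$ and every $i \in V_p$, we can write
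\begin{equation}\label{eq:decomp}
    \ww_i = \sum_{j \in V_p \setminus \{i\}} \kk_{ij}\,(\yy_j - \yy_i)
    \qquad \text{with all } \kk_{ij} \geq 0 .
\end{equation}
By Step 2, there is at most one such expression.
\item Return the graph on $\yy_1,\dots,\yy_m$ that has an edge $(i,j)$ of
weight $\kk_{ij}$ whenever $\kk_{ij} > 0$.
\end{enumerate}
\end{alg}

In~\cite{CJY}, Steps 2 and 3 are carried out one block $V_p$ at a time, which
gives the same outcome.

\subsection{Proof of correctness}
\label{sec:proof}

We say that a subspace of $\rr^m$ \df{splits along} a partition
$V_1,\dots,V_\ell$ of $[m]$ if it has a basis
$\cc_1,\dots,\cc_\ell \in \rrp^m$ with $\supp(\cc_p) = V_p$. In that case, the
support of every vector in the subspace is a union of blocks. Step 1 tests
exactly this property.

\begin{lem}\label{lem:cone}
Step 1 succeeds with the partition $V_1,\dots,V_\ell$ if and only if $\ker\W$
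splits along it.
\end{lem}

\begin{proof}
Suppose Step 1 succeeds. The generators $\cc_p$ have disjoint supports, so they
are linearly independent, and their sum $\vv s$ is strictly positive. For any
$\vv v \in \ker\W$, the vector $\vv v + t\vv s$ lies in the cone when $t$ is
large. Hence $\vv v$ is in the span of the $\cc_p$, and they form a basis.

Conversely, suppose $\ker\W$ splits, with basis $\cc_1,\dots,\cc_\ell$. A
combination $\sum_p \lambda_p\cc_p$ is non-negative exactly when all
$\lambda_p \geq 0$. So the $\cc_p$ generate the cone. Being linearly
independent, they are its minimal generators.
\end{proof}

In the next three lemmas, $G$ is a weighted E-graph with $m$ vertices. A set
$U$ of vertices is \df{closed} if no edge goes from $U$ to its complement.

\begin{lem}\label{lem:closed}
Every non-empty closed set $U$ contains the support of a non-zero vector of
$\ker\W_G$.
\end{lem}

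\begin{proof}
Fix $r \in U$. Since $U$ is closed, the $|U|$ vectors $\ww_i$ with $i \in U$
lie in the span of the $|U| - 1$ vectors $\yy_j - \yy_r$ with
$j \in U \setminus \{r\}$. They are therefore linearly dependent.
\end{proof}

\begin{lem}\label{lem:sufficient}
Suppose $\ker\W_G$ splits along $V_1,\dots,V_\ell$, and no edge joins two
different blocks. Then $G$ is \WRz, and its components are $V_1,\dots,V_\ell$.
\end{lem}

\begin{proof}
Let $i \in V_p$, and let $U \subseteq V_p$ consist of $i$ and all vertices
reachable from $i$ by directed paths. This set is closed, so by
Lemma~\ref{lem:closed} it contains the support of a non-zero kernel vector.
That support is a union of blocks, so $U = V_p$. Thus the blocks are the
components, and each is strongly connected. Finally, the columns of $\W_G$ lie
in $S$, so $\dim S \geq \rank\W_G = m - \ell$. This says $\delta \leq 0$, and
so $\delta = 0$ by Lemma~\ref{lem:roots}.
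\end{proof}

\begin{lem}\label{lem:necessary}
If $G$ is \WRz, then $\ker\W_G$ splits along the components
$V_1,\dots,V_\ell$ of $G$.
\end{lem}

\begin{proof}
Let $\vv v \in \ker\W_G$, and let $\vv h$ be the indicator vector of
$U = \{i : v_i > 0\}$. With $\varphi$ as in Lemma~\ref{lem:roots}(ii),
\[
    0 = \varphi(\W_G\vv v) = \sum_{(i,j) \in E} \kk_{ij}\,v_i\,(h_j - h_i).
\]
No term is positive: if $i \in U$ then $v_i > 0 \geq h_j - h_i$, and otherwise
$v_i \leq 0 \leq h_j - h_i$. An edge leaving $U$ would contribute a negative
term. So $U$ is closed, and by weak reversibility it is a union of components.
The same applies to $-\vv v$. Hence \emph{on each component, a kernel vector is
everywhere positive, everywhere negative, or identically zero}.

Each $V_p$ is closed, so Lemma~\ref{lem:closed} gives a non-zero kernel vector
$\cc_p$ that vanishes outside $V_p$. After a change of sign if necessary, it is
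positive on all of $V_p$. These vectors are linearly independent. Given any
$\vv v \in \ker\W_G$, choose scalars $\lambda_p$ so that the kernel vector
$\vv v - \sum_p \lambda_p\cc_p$ vanishes at one vertex of each component. It
then vanishes everywhere, so the $\cc_p$ form a basis.
\end{proof}

We can now prove the theorem of Craciun, Jin and Yu.

\begin{thm}[{\cite[Theorem 3.7]{CJY}}]\label{thm:main}
A system \eqref{eq:poly} has at most one \WRz\ realization.
Algorithm~\ref{alg:main} returns this realization if it exists, and rejects
otherwise.
\end{thm}

\begin{proof}
Suppose the algorithm returns a graph $G$. It has no loops, and it has no
isolated vertices because every $\ww_i \neq \vv 0$. By \eqref{eq:decomp}, it
realizes \eqref{eq:poly} with $\W_G = \W$, and no edge joins two different
blocks. By Lemmas~\ref{lem:cone} and~\ref{lem:sufficient}, $G$ is \WRz.

Conversely, let $G$ be any \WRz\ realization of \eqref{eq:poly}. Each component
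has at least two vertices, so by Lemma~\ref{lem:necessary} no vector of
$\ker\W_G$ is supported on a single vertex. In other words, $\W_G$ has no zero
column. The vertices of $G$ are therefore exactly $\yy_1,\dots,\yy_m$, and
$\W_G = \W$. By Lemmas~\ref{lem:necessary} and~\ref{lem:cone}, Step 1 succeeds
and its blocks are the components of $G$. Step 2 succeeds by
Lemma~\ref{lem:roots}(i). The weights of $G$, extended by zero on non-edges,
solve \eqref{eq:decomp}, and they are its only solution. So the algorithm
returns $G$.

Thus every output is a \WRz\ realization, and every \WRz\ realization equals
the output. Both assertions follow.
\end{proof}

\begin{rmk}
Lemma~\ref{lem:sufficient} does not assume affine independence. So if Step 1
succeeds and the equations \eqref{eq:decomp} have any non-negative solution,
the resulting graph is \WRz, and Lemma~\ref{lem:roots}(i) shows that Step 2
succeeds as well. Omitting Step 2 therefore never changes the outcome.
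\end{rmk}

\begin{rmk}
Step 1 does not require a general enumeration of extreme rays. Given a basis
with disjoint supports, scale each vector to have leading entry $1$ and sort by
leading position; the result is the reduced row echelon basis. By
Lemma~\ref{lem:cone}, Step 1 succeeds exactly when the reduced row echelon
basis of $\ker\W$ is non-negative and its supports partition $[m]$. The whole
algorithm thus needs only Gaussian elimination and sign checks. Kernel bases
with disjoint supports were used earlier to detect toric steady states
\cite[Condition 3.1]{PDSC}.
\end{rmk}

\begin{ex}
The system
\begin{align*}
    \dot x_1 &= 1 - 2x_1 - x_1x_2 + 3x_3, \\
    \dot x_2 &= 2x_1 - x_2 - x_1x_2 + 3x_3, \\
    \dot x_3 &= x_1x_2 - 3x_3,
\end{align*}
with its monomials ordered as $1,\ x_1,\ x_2,\ x_1x_2,\ x_3$, has
\[
    \W = \begin{pmatrix}
        1 & -2 & 0 & -1 & 3 \\
        0 & 2 & -1 & -1 & 3 \\
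        0 & 0 & 0 & 1 & -3
    \end{pmatrix}.
\]
The kernel is spanned by $(2,1,2,0,0)^\top$ and $(0,0,0,3,1)^\top$, so it splits
along $\{1,2,3\}$, $\{4,5\}$. Both blocks are affinely independent, and Step 3
gives
\[
    \ww_1 = \yy_2 - \yy_1, \quad
    \ww_2 = 2(\yy_3 - \yy_2), \quad
    \ww_3 = \yy_1 - \yy_3, \quad
    \ww_4 = \yy_5 - \yy_4, \quad
    \ww_5 = 3(\yy_4 - \yy_5).
\]
The \WRz\ realization consists of the cycles $1 \to 2 \to 3 \to 1$ and
$4 \to 5 \to 4$. Replacing $\W$ by $-\W$ leaves Steps 1 and 2 unchanged but
makes these coefficients negative. The time-reversed system therefore has no
\WRz\ realization.
\end{ex}

\end{document}
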